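\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathscr{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\Bbbk}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{Fusion categories with the Haagerup fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the fusion categories with the six-object Haagerup fusion ring over every algebraically closed field, assuming neither unitarity nor a pivotal structure. There are two in characteristic $3$, four in characteristic $13$, and eight otherwise. All of them lift to characteristic zero. The twisted Haagerup categories have good reduction at every prime, and modulo the two primes above $3$ they become the two categories $\HH_2$ and $\HH_3$ of Grossman and Snyder. We also find the quantum subgroups and Brauer--Picard groupoids of the twisted categories, and we indicate which arguments apply to the Izumi fusion rules of any odd cyclic group.
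\end{abstract}

\maketitle

\section{Introduction}

One even part of the Haagerup subfactor \cite{AH}, denoted $\HH_2$, has simple objects $\alpha^g$ and $\alpha^g\xi$ for $g\in\Z/3$, with
\[
[\alpha^3]=[1],\qquad [\alpha\xi]=[\xi\alpha^{-1}],\qquad [\xi^2]=[1]+[\xi]+[\alpha\xi]+[\alpha^2\xi].
\]
Call this based ring $H_6$. Grossman and Snyder \cite{GS} found a second category $\HH_3$ with ring $H_6$, Morita equivalent to the first. They recorded Etingof's question of finding all categorifications of $H_6$. Evans and Gannon \cite{EG11} had predicted further, \emph{twisted} examples, in which the invertible objects have a nontrivial associator. These were later obtained from a near-group category for $\Z/9$; see \cite{EG14,Iz15,MPS}.

We answer Etingof's question over an arbitrary algebraically closed field $\K$.

\begin{theorem}\label{main}
The number of fusion categories over $\K$ with Grothendieck ring $H_6$, up to tensor equivalence, is two in characteristic $3$, four in characteristic $13$, and eight otherwise.

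If $\operatorname{char}\K\neq3$, each root of $a^2+3a=1$ gives two untwisted categories $\HH_2(a)$, $\HH_3(a)$, and a twisted category $\HH^\nu(a)$ for each primitive cube root of unity $\nu$. If $\operatorname{char}\K=3$, each root $a=\pm1$ gives one category $\HH^1(a)$.
\end{theorem}

Here $a$ is the value of a normalized zigzag in $\xi$. Over $\mathbb C$, the root $a=(\sqrt{13}-3)/2$ gives $\HH_2$, $\HH_3$ and the two unitary twisted categories. The other root gives their non-unitary Galois conjugates.

Characteristics $3$ and $13$ are those in which the global dimension vanishes, so the lifting theorem of \cite{ENO} does not apply there. Nevertheless all the categories lift.

\begin{theorem}\label{red}
Let $\p$ be a prime of $\overline{\mathbb Q}$ above $p$.
\begin{enumerate}
\item The twisted categories have good reduction at $\p$. If $p\ne3$, so do the untwisted ones.
\item If $p=3$, then $\HH_2(a)$ has good reduction exactly when $a\equiv-1 \pmod\p$, and $\HH_3(a)$ exactly when $a\equiv1\pmod \p$. The reduction, when it exists, agrees with that of both twisted categories $\HH^\nu(a)$.
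\item Each categorification of $H_6$ in characteristic $p$ is the reduction at $\p$ of exactly three complex categories if $p=3$, two if $p=13$, and one otherwise.
\end{enumerate}
\end{theorem}

Thus $\HH_2$ and $\HH_3$ have different bad primes although they are Morita equivalent, and each twisted category is congruent to both of them.

A \emph{quantum subgroup} is an indecomposable semisimple module category. Each of $\HH_2$ and $\HH_3$ has three \cite{GS}. The twisted categories behave differently.

\begin{theorem}\label{sub}
No categorification of $H_6$ over $\K$ has a nontrivial outer automorphism. The only quantum subgroup of a twisted one is the regular module category, so its Brauer--Picard groupoid has one object and one arrow. The eight complex categories lie in six Morita equivalence classes.
\end{theorem}

The method is Izumi's calculus of intertwiners \cite{Iz01}, in the algebraic form due to Evans and Gannon \cite{EG17}. Gannon, Schopieray and Yadav \cite{GSY} reconstruct untwisted categories from the resulting equations in every characteristic. They also list the complex ones of Q-system type for odd orders up to $43$. We go in the opposite direction and extract equations from an arbitrary categorification. A nontrivial associator makes Izumi's matrix quasi-periodic rather than periodic. For $\Z/3$ the equations can then be solved by hand.

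The scope of the paper is limited. It settles one fusion ring, and it does not solve the much larger problem of classifying the Izumi categories of all orders. Over $\mathbb C$ the eight categories were already known to exist. Special classes of them were classified in \cite{Iz01,EG17,HL}, and to our knowledge the pivotal ones fall within the computer enumeration of \cite{V}. We therefore claim no priority for the complex list. The contribution is the classification over all fields, by a proof with no computer and no additional hypotheses, together with the description of the reductions.

Section 2 sets up the calculus. In Section 3 we derive the equations for any odd cyclic group. In Section 4 we solve them for $\Z/3$ and prove Theorems \ref{main} and \ref{red}. Section 5 proves Theorem \ref{sub}, and Section 6 comments on larger groups.

\section{Background}

\subsection{The fusion rules}
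Fix an odd $n\ge3$ and put $I=\{-\frac{n-1}2,\dots,\frac{n-1}2\}$. Sums with no stated range run over $I$. Let $\C$ be a fusion category over $\K$ with simple objects $\alpha^g,\alpha^g\xi$ $(g\in I)$ and the \emph{Izumi fusion rules}
\[
[\alpha^n]=[1],\qquad[\alpha\xi]=[\xi\alpha^{-1}],\qquad[\xi^2]=[1]+\sum_g[\alpha^g\xi].
\]
Since $n$ is odd, conjugation by the powers of $\alpha$ permutes the non-invertible simple objects transitively. We write $(X,Y)$ for $\operatorname{Hom}(X,Y)$.

\subsection{A strict model}
Let $\Gamma$ be the monoid of symbols $\alpha^g\xi^m$, with $g\in\Z$ and $m\ge0$, subject to $\alpha\xi=\xi\alpha^{-1}$. The invertible object $\alpha$ defines a monoidal functor $\Z\to\C$. An isomorphism $c:\alpha\xi\to\xi\alpha^{-1}$ extends uniquely to isomorphisms $\alpha^g\xi\to\xi\alpha^{-g}$ that are multiplicative in $g\in\Z$. Moving powers of $\alpha$ to the left by these isomorphisms gives a monoidal functor from the discrete category $\Gamma$ to $\C$.

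Pulling back the morphism spaces gives a strict monoidal category with object monoid $\Gamma$. Its additive and idempotent completion is equivalent to $\C$. In this model $\alpha^n$ is isomorphic, but not equal, to $1$.

\subsection{The algebra of morphisms}
Tensoring on the right with an identity morphism is faithful, and any two elements of $\Gamma$ have a common right multiple. Identifying $x$ with $x\otimes1_Z$ therefore turns the morphisms into the homogeneous elements of an algebra $\mathcal L$, graded by the group of fractions of $\Gamma$. Each $(X,Y)$ embeds in $\mathcal L$, and $(X,Y)=(X\alpha^g,Y\alpha^g)$ there.

An object $X$ acts on $\mathcal L$ by the endomorphism $X(y)=1_X\otimes y$. The interchange law becomes
\begin{equation}\label{int}
x\,X(y)=Y(y)\,x\qquad\text{for }x\in(X,Y),\ y\in\mathcal L.
\end{equation}
We use \eqref{int} without comment.

\section{The twisted equations}

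Choose an isomorphism $\tau\in(\alpha^n,1)$ and nonzero morphisms $S\in(1,\xi^2)$ and $T\in(\xi,\xi^2)$. Let $S'\in(\xi^2,1)$ and $T'\in(\xi^2,\xi)$ satisfy $S'S=T'T=1$. By rigidity the two zigzags agree and are nonzero:
\[
S'\xi(S)=\xi(S')S=:a\in\K^\times .
\]

We have $\alpha(\tau)=\zeta\tau$ for a scalar $\zeta$. Since $\alpha^n(y)=\tau^{-1}y\tau$ for all $y$, we get $\zeta^n=1$. This scalar is the class of the associator of the invertible objects in $H^3(\Z/n,\K^\times)\cong\mu_n(\K)$. We call $\C$ \emph{twisted} if $\zeta\neq1$.

The element $\xi(\tau)$ is a nonzero multiple of $\tau^{-1}$, and $T'\xi(S)=bT$ for some scalar $b$. Write $\xi(S')T=b'T'$. Then
\[
bb'T=\xi(S')T\xi(S)=\xi\big(S'\xi(S)\big)T=aT,
\]
so $b\ne0$. Rescaling $\tau$ and $S$, we may assume
\begin{equation}\label{norm}
\xi(\tau)=\tau^{-1},\qquad T'\xi(S)=T,\qquad\text{and hence}\qquad\xi(S')T=aT'.
\end{equation}
A choice of $(c,\tau,S,T)$ satisfying \eqref{norm} is called a \emph{frame} for $(\alpha,\xi)$.

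\begin{lemma}\label{frames}
Any two frames for $(\alpha,\xi)$ differ by automorphisms of $\alpha$ and $\xi$.
\end{lemma}
\begin{proof}
The rescaling $(S,T)\mapsto(\lambda S,\mu T)$ preserves \eqref{norm} exactly when $\lambda=\mu^2$. It is then induced by the scalar $\mu$ on $\xi$. The rescaling $(c,\tau)\mapsto(\lambda c,\mu\tau)$ preserves \eqref{norm} exactly when $\mu^2=\lambda^n$. As $n$ is odd, this means $(\lambda,\mu)=(s^2,s^n)$ for some $s$, and it is induced by the scalar $s$ on $\alpha$.
\end{proof}

Fix a frame. Since $\xi^2(\tau)=\tau$, the elements $\tau$ and $S$ commute, so $\alpha^n(S)=S$. Write $\alpha(S)=\mu S$. Applying $\alpha$ to $S'\xi(S)=a$ gives $\mu^{-2}=1$. Also $\mu^n=1$, so $\alpha(S)=S$.

For $g\in\Z$ put $t_g=\alpha^g(T)\in(\alpha^{2g}\xi,\xi^2)$ and $t_g'=\alpha^g(T')$. For $g,h\in I$, the decomposition of $\xi^2$ gives
\begin{equation}\label{cuntz}
t_g't_h=\delta_{g,h},\qquad S't_g=t_g'S=0,\qquad SS'+\sum_g t_gt_g'=1.
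\end{equation}
For all $g\in\Z$, equations \eqref{int} and \eqref{norm} give
\begin{equation}\label{tau}
\tau t_g=\zeta^{-2g}t_g\tau^{-1},\qquad t_{g+n}=\alpha^g(\tau^{-1}T\tau)=\zeta^{2g}t_g\tau^2.
\end{equation}

\begin{definition}
Define scalars $\nu$ and $A_{h,k}$, for $h,k\in\Z$, by
\[
\xi(T')S=\nu T,\qquad A_{h,k}=t_{h+k}'t_h'\,\xi(T)\,t_k .
\]
Put $w_m=A_{m,0}$. The \emph{data} of $(\C,\alpha,\xi)$ are $(a,\zeta,\nu,A)$.
\end{definition}

By Lemma \ref{frames} the data do not depend on the frame. They do not depend on $\xi$ either, since all choices of $\xi$ are conjugate. Replacing $\alpha$ by $\alpha^{-1}$ and $\tau$ by $\tau^{-1}$ replaces $A_{h,k}$ by $A_{-h,-k}$ and fixes $a,\zeta,\nu$. We call this operation \emph{negation}.

\begin{proposition}\label{eqs}
We have $a^2+na=1$ and $\nu^3=1$. The action of $\xi$ is given by
\begin{equation}\label{action}
\begin{aligned}
\xi(S)&=aS+\sum_g t_gt_g, \qquad\qquad \xi(S')=aS'+a\sum_g t_g't_g',\\
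\xi(T)&=a\nu^{-1}ST'+\nu TSS'+\sum_{h,k}A_{h,k}\,t_ht_{h+k}t_k',\\
\xi(T')&=\nu TS'+\nu^{-1}SS'T'+\sum_{h,k}A_{k,h}\,t_kt_{h+k}'t_h'.
\end{aligned}
\end{equation}
For $h,k\in\Z$ and $g,l\in I$ we have
\begin{gather}
A_{h+n,k}=\zeta^{2k}A_{h,k},\qquad A_{h,k+n}=\zeta^{-2h}A_{h,k},\label{E1}\\
A_{h,k}=\nu^{-1}A_{k-h,-h},\label{E2}\\
\sum_m w_m=-a\nu^{-1},\label{E3}\\
\sum_m A_{m,l}A_{l,m+g}=\delta_{g,0}-a\delta_{l,0},\label{E4}\\
A_{h,k}A_{k,h}=a+\sum_m w_mw_{m+h}w_{m+k}.\label{E5}
\end{gather}
\end{proposition}

\begin{proof}
Applying $\alpha^g$ to \eqref{norm} gives $t_g'\xi(S)=t_g$ and $\xi(S')t_g=at_g'$. With \eqref{cuntz} this proves the first line of \eqref{action}. Then $\xi(S')\xi(S)=1$ gives $a^2+na=1$. Equation \eqref{E1} follows from \eqref{tau}.

\emph{The scalar $\nu$.} The morphism $S'\xi(T)$ is a multiple of $T'$, and
\[
\xi\big(S'\xi(T)\big)S=\xi(S')ST=aT.
\]
Hence $\nu\neq0$ and $S'\xi(T)=a\nu^{-1}T'$. It follows that
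\[
a\nu^{-1}S'T'=S'S'\xi(T)=S'\xi\big(\xi(S')T\big)=aS'\xi(T').
\]
Therefore $S'T'\xi(T)S=\nu$ and $S'\xi(T')TS=\nu^{-1}$. Next, $\xi(T)=\nu^{-1}\xi^2(T')\xi(S)$, and so
\begin{equation}\label{star}
t_h'\xi(T)=\nu^{-1}\alpha^{2h}\xi(T')\,t_h .
\end{equation}
Take $h=0$, and multiply by $S'$ on the left and $S$ on the right. This gives $\nu=\nu^{-2}$.

\emph{The action on $T$ and $T'$.} The fusion rules show that $t_h'\xi(T')t_k=B_{k,h}t_{h+k}'$ for some scalar $B_{k,h}$. Using $\xi(T)=\xi(T')\xi^2(S)$ and $\xi^2(S)t_k=t_k\xi(S)$, we find
\[
A_{h,k}=t_{h+k}'t_h'\xi(T')t_k\xi(S)=B_{k,h}\,t_{h+k}'t_{h+k}'\xi(S)=B_{k,h}.
\]
We have now found every component of $\xi(T)$ and $\xi(T')$ allowed by the fusion rules, which proves \eqref{action}. By \eqref{star},
\[
A_{h,k}=\nu^{-1}\alpha^{2h}\big(t_{k-h}'\xi(T')t_{-h}t_{k-2h}\big)=\nu^{-1}B_{-h,k-h}.
\]
This is \eqref{E2}.

\emph{The remaining equations.} Since $\xi(t_j')=\alpha^{-j}\xi(T')$, for all integers $i,j,g$ we have
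\begin{equation}\label{F}
\xi(t_j')S=\nu t_{-j},\qquad t_i'\xi(t_j')t_g=A_{i+j,g+j}\,t_{g+i+j}'.
\end{equation}
For $l\in I$ we also have
\[
\xi(T)t_l=a\nu^{-1}\delta_{l,0}S+\sum_mA_{m,l}t_mt_{m+l}.
\]
Expanding $\xi(S')\xi(T)T=0$ now gives \eqref{E3}. Expanding $t_{l-g}'\xi(t_g')\xi(T)t_l=\delta_{g,0}$ gives \eqref{E4}.

For \eqref{E5}, apply $\xi$ to the identity $A_{h,k}t_k'=t_{h+k}'t_h'\xi(T)$. Multiply by $t_{-h-k}'$ on the left and by $t_{-h}t_{-2h}$ on the right. By \eqref{F} and \eqref{E2}, the left side becomes
\[
A_{h,k}A_{-h,k-h}=\nu^{-1}A_{h,k}A_{k,h}.
\]
Since $\xi^2(T)t_{-h}=t_{-h}\,\alpha^{-2h}\xi(T)$, the right side becomes
\[
t_{-h-k}'\xi(t_{h+k}')\cdot\alpha^{-h}\big(\xi(T')T\big)\cdot\alpha^{-2h}\big(\xi(T)T\big).
\]
Here $\xi(T')T=\nu^{-1}SS'+\sum_m w_mt_mt_m'$. The product of the last two factors is therefore
\[
a\nu^{-2}S+\sum_mw_mw_{m-h}\,t_{m-2h}t_{m-2h}.
\]
By \eqref{F}, the whole expression equals $a\nu^{-1}+\sum_mw_mw_{m-h}A_{0,m-h+k}$. Finally $A_{0,j}=\nu^{-1}w_j$ by \eqref{E2}, and $w$ is periodic by \eqref{E1}. This gives \eqref{E5}.
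\end{proof}

We do not claim that these equations suffice for existence. The next proposition is what we need from them.

\begin{proposition}\label{det}
Let $\C$ and $\mathscr D$ have the Izumi fusion rules for $\Z/n$, with chosen objects $\alpha,\xi$ in each.
\begin{enumerate}
\item There is a tensor equivalence $\C\to\mathscr D$ matching the classes of $\alpha$ and $\xi$ if and only if the data agree. It is unique up to monoidal isomorphism.
\item Let $R\subset\K$ be the ring generated by the data of $\C$, and let $\varphi$ be a homomorphism from $R$ to an algebraically closed field. Over that field there is a fusion category with the same fusion rules, whose data are the images under $\varphi$ of the data of $\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{word} is a product of elements $S$ and $t_g$ with $g\in I$. For a word $f$, let $f'$ be the reversed product of the primed elements. Decompose an object of $\Gamma$ by repeatedly splitting its two leftmost copies of $\xi$. This gives inclusions of its simple summands of the form $e\tau^j$, with $e$ a word. Hence each space $(X,Y)$ has a basis of elements $e\tau^jf'$, indexed by a set that depends only on $n,X,Y$.

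We claim that the structure constants in these bases are integer polynomials in the data, independent of $\C$. For composition this follows from \eqref{cuntz}. For tensor products, use $x\otimes y=x\,X(y)$ when $x$ has source $X$. The actions of $\alpha$ and $\xi$ on the generators are given by \eqref{norm}, \eqref{action} and the definitions.

Each structure constant is thus a scalar in $\mathcal L$ written as a polynomial in the generators. By \eqref{cuntz}, \eqref{tau} and $\tau S=S\tau$, it can be rewritten as a combination of terms $e\tau^jf'$ of trivial degree. Multiply by $(S')^N$ on the left and $S^N$ on the right, with $N$ large. The scalar is unchanged, and each term becomes $0$ or $1$. This proves the claim.

Equal data therefore give isomorphic strict models. Conversely, an equivalence as in (1) takes frames to frames. By Lemma \ref{frames} we may assume that it takes the chosen frame to the chosen frame. It then preserves the data and is determined on all morphisms. This proves (1).

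For (2), the $R$-spans of the bases form a monoidal category over $R$. Extend scalars along $\varphi$ and take the additive and idempotent completion. The decompositions above show that the result is semisimple, with the same fusion rules. It is rigid because $a(a+n)=1$ forces $\varphi(a)\neq0$.
\end{proof}

\section{The Haagerup categories and their reductions}

Now let $n=3$, and write
\[
x=w_0,\qquad y=w_1,\qquad z=w_{-1},\qquad u=A_{1,-1},\qquad v=A_{-1,1}.
\]
By \eqref{E2} we have $A_{0,k}=\nu^{-1}w_k$ and $A_{h,h}=\nu w_{-h}$. Together with \eqref{E1}, this shows that the five numbers above determine $A$. Negation exchanges $y$ with $z$ and $u$ with $v$.

We will use that each of $a=1$, $a=-1$, $a=-2$ forces $3=0$ in $\K$, since $a^2+3a=1$.

\begin{lemma}\label{solve}
We have $\nu=\zeta^{-1}$. Up to negation, the data are determined by $a$, $\nu$ and one of the following cases.
\begin{enumerate}
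\item[(i)] $\operatorname{char}\K\ne3$ and $\nu=1$. Here $x=\frac{2-a}3$ and $y=z=-\frac{1+a}3$, and $u,v$ are the roots of $X^2+yX+a+x^2$.
\item[(ii)] $\operatorname{char}\K\ne3$ and $\nu=1$. Here $x=-\frac{1+2a}3$ and $u=v=\frac{1+2a}{3(1-a)}$, and $y,z$ are the roots of $X^2-\frac{1-a}3X+\frac x3$.
\item[(iii)] $\nu\ne1$ or $\operatorname{char}\K=3$. Here $x=0$, the roots of $X^2+a\nu^2X-a\nu$ are $y,z$, and the roots of $X^2-X+a$ are $u,v$.
\end{enumerate}
In no case are the data fixed by negation.
\end{lemma}

\begin{proof}
Equations \eqref{E1} and \eqref{E2}, at $(0,0)$ and $(\pm1,\mp1)$, give
\[
(\nu-1)x=0,\qquad(\nu\zeta-1)u=(\nu\zeta-1)v=0.
\]
Equation \eqref{E3}, and equation \eqref{E4} with $l=0$ and $g=1$, give
\begin{equation}\label{sym}
x+y+z=-a\nu^{-1},\qquad xy+yz+zx=-a\nu .
\end{equation}
By Newton's identity, $x^3+y^3+z^3=-a^3-3a^2+3xyz=-a+3xyz$. So \eqref{E5} at $(0,0)$ and $(1,-1)$ becomes
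\begin{equation}\label{cub}
x^2=3xyz,\qquad uv=a+x^2.
\end{equation}
Equation \eqref{E4} with $l=1$ and $g=\pm1$ reads
\[
vy+\nu\zeta uz+yz=0,\qquad \nu\zeta^{-1}vz+\nu^{-1}uy+\nu yz=0.
\]
Suppose $\nu\zeta\neq1$. Then $u=v=0$, so $yz=0$, and \eqref{cub} gives $a=0$, which is false. Thus $\nu\zeta=1$, and
\begin{equation}\label{lin}
vy+uz=-yz,\qquad vz+uy=-\nu^2yz.
\end{equation}

\emph{Suppose $\nu\ne1$.} Then $x=0$, so $y+z=-a\nu^2$, $yz=-a\nu$ and $uv=a$. Adding the equations \eqref{lin} gives $u+v=1$. Subtracting them gives
\[
(v-u)(y-z)=a(\nu-1)\ne0.
\]
So the ordering of $u,v$ determines the ordering of $y,z$, and negation exchanges the two orderings. This is case (iii).

\emph{Suppose $\nu=1$.} Now \eqref{lin} gives $(u-v)(y-z)=0$, and \eqref{sym} gives
\[
y+z=-a-x,\qquad yz=x^2+ax-a.
\]

If $x=0$, then $y+z=yz=-a$, $uv=a$ and $u+v=-2$. If $u=v$, then \eqref{lin} gives $u=-1$, so $a=1$. If $y=z$, then $1+a=(y-z)^2=0$. Either way the characteristic is $3$.

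Conversely, in characteristic $3$ equation \eqref{cub} forces $x=0$. Then $(y-z)^2=1+a$ and $(u-v)^2=1-a$, and exactly one of these vanishes. This is case (iii) again.

If $x\ne0$, the characteristic is not $3$, and \eqref{cub} becomes
\[
(3x-2+a)(3x+1+2a)=0.
\]
The two roots are distinct because $a\neq-3$.

For the first root, $y+z=-\frac{2(1+a)}3$ and $yz=\frac{(1+a)^2}9$. Hence $y=z=-\frac{1+a}{3}\neq0$. Then \eqref{lin} gives $u+v=-y$, and one finds $(u-v)^2=-(2+a)\ne0$. This is case (i).

For the second root, $y+z=\frac{1-a}3\neq0$ and $yz=\frac x3$. Hence $(y-z)^2=\frac{2+a}3\ne0$, and so $u=v=-yz/(y+z)$. This is case (ii).
\end{proof}

The scalars $a,\nu,x$ are invariants of the category, and they separate the cases. By Proposition \ref{det}, each case is realized by at most one category for given $a$ and $\nu$. We name these $\HH_2(a)$, $\HH_3(a)$ and $\HH^\nu(a)$ respectively. This gives the upper bounds in Theorem \ref{main}, because $a^2+3a-1$ has a double root only in characteristic $13$.

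For existence we use two published results.
\begin{itemize}
\item There are inequivalent unitary categories $\HH_2$ and $\HH_3$ with ring $H_6$. Each has three quantum subgroups, and $1+\xi$ is the Q-system of the Haagerup subfactor in $\HH_2$ \cite{AH,GS}.
\item There is a unitary category with ring $H_6$ whose invertible objects have nontrivial associator. It is a de-equivariantization of a unitary near-group category for $\Z/9$ found in \cite{EG14}; see \cite{Iz15} and the discussion of the twisted Haagerup categories in \cite{MPS}.
\end{itemize}

\begin{lemma}\label{complex}
All eight possibilities occur over $\mathbb C$. For $a=(\sqrt{13}-3)/2$ we have $\HH_2=\HH_2(a)$ and $\HH_3=\HH_3(a)$.
\end{lemma}
\begin{proof}
In a unitary category $|a|^{-1}$ is the Frobenius--Perron dimension of $\xi$, which singles out the stated root. Both $\HH_2$ and $\HH_3$ are untwisted by Proposition \ref{free} below, whose proof is independent of this section. Being inequivalent, they realize cases (i) and (ii).

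Associativity of $1+\xi$ in $\HH_2$ gives $T'\xi(T')=T'T'+\kappa\big(S'-\xi(S')\big)$ for a scalar $\kappa$. Multiplying on the right by $t_ht_h$, for $h=\pm1$, gives $y=z=-\kappa a$. So $\HH_2$ is case (i).

Galois conjugation gives the other two untwisted categories. It also permutes the four pairs $(a,\nu)$ with $\nu\ne1$ transitively, so one twisted category gives all four.
\end{proof}

Let $O_\p\subset\overline{\mathbb Q}$ be the valuation ring of $\p$. A complex category has \emph{good reduction} at $\p$ if it is obtained by extension of scalars from a rigid, split semisimple monoidal category over $O_\p$ with the same fusion rules. By the proof of Proposition \ref{det}, this holds when the data lie in $O_\p$. Conversely, good reduction forces $x\in O_\p$. Indeed, $x=T'T'\xi(T)T$ does not depend on the scaling of $T$, so it can be computed in the integral model.

\begin{proof}[Proof of Theorems \ref{main} and \ref{red}]
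The data in case (iii) are algebraic integers. The data in cases (i) and (ii) are integral away from $3$, because $1-a$ has norm $3$. This proves part (1) of Theorem \ref{red}.

Let $p=3$. We have $(1-a)(1+a)=3a$, so $a\equiv\pm1\pmod\p$.

Suppose $a\equiv-1$. In case (i), $y=-a/(1-a)$ and $x=1+y$ are integral, and hence so are $u$ and $v$. In case (ii), $3x$ is a unit, so the reduction is bad.

Suppose $a\equiv1$. In case (i), $3x$ is a unit, so the reduction is bad. In case (ii), $y+z=a/(1+a)$ is a unit. The element $1+2a$ has norm $-9$, and its conjugate $1-2/a$ is a unit at $\p$. So $yz=-(1+2a)/9$ is integral. It follows that $x=3yz$, $y$, $z$ and $u=v=-yz/(y+z)$ are all integral.

In characteristic $3$ a category is determined by $a$. This proves part (2).

Now let $\K$ have characteristic $p$, and embed the residue field of $O_\p$ in $\K$. If $p\neq3$, every case of Lemma \ref{solve} is the reduction of the corresponding complex case. If $p=3$, both cases are reductions of twisted complex categories. Proposition \ref{det}(2) therefore gives existence over $\K$. In characteristic zero we use an embedding of $\overline{\mathbb Q}$ in $\K$ instead. This completes the proof of Theorem \ref{main}.

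For part (3), we count using the invariants $a,\nu,x$. The two complex values of $a$ remain distinct modulo $\p$ unless $p=13$. For fixed $a$ and $p\ne3$, the four categories remain distinct. For fixed $a$ and $p=3$, three of the four have good reduction, and their reductions agree.
\end{proof}

\section{Quantum subgroups and the Brauer--Picard groupoid}

The following argument works for every odd $n$.

\begin{proposition}\label{free}
Suppose that $\C$ has the Izumi fusion rules for $\Z/n$ and that $\zeta$ has order $n$. Then every quantum subgroup of $\C$ is equivalent to the regular module category.
\end{proposition}
\begin{proof}
The associator is nontrivial on every nontrivial subgroup of $\Z/n$. No such subgroup can therefore fix a simple object of a module category, and $\Z/n$ acts freely on the simple objects.

Let $m$ be simple. Suppose that $\xi m$ has $r$ simple summands in the orbit of $m$ and $s$ outside it, counted with multiplicity. Then
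\[
r+s\le\dim(\xi m,\xi m)=\dim(\xi^2m,m)=1+r,
\]
so $s\le1$. If $s=0$, then $\xi$ multiplies the sum of the orbit by $r$. This forces $r^2=1+nr$, which has no integer solution. So $s=1$ for every $m$.

Since $\xi$ is self-dual and the module category is indecomposable, there are exactly two orbits. Their sums satisfy $\xi\sigma=r\sigma+\sigma'$ and $\xi\sigma'=\sigma+r'\sigma'$. The fusion rule for $\xi^2$ gives $r^2=nr$ and $r+r'=n$. Hence one of $r,r'$ is zero.

A simple object in the corresponding orbit has internal endomorphism algebra $1$. By Ostrik's theorem \cite{O}, an indecomposable semisimple module category is the category of modules over the internal endomorphism algebra of any of its simple objects. So the module category is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Compose a given automorphism with an inner one so that it fixes the class of $\xi$. It cannot send $\alpha$ to $\alpha^{-1}$, since the data are never fixed by negation. It therefore fixes the class of $\alpha$ as well, and it is trivial by Proposition \ref{det}(1). For $\HH_2$ and $\HH_3$ this recovers a theorem of \cite{GS}.

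Let $\C$ be twisted. By Proposition \ref{free}, an invertible $\C$--$\mathscr D$ bimodule category is regular as a left module category. It therefore comes from a tensor equivalence $\mathscr D\to\C$, and such an equivalence is unique up to inner automorphisms. So the Brauer--Picard groupoid is trivial.

Over $\mathbb C$, the twisted categories thus form four Morita classes. The categories $\HH_2(a)$ and $\HH_3(a)$ are Morita equivalent, by \cite{GS} and Galois conjugation. The two values of $a$ give different global dimensions $3(1+a^{-2})$, and hence two further classes.
\end{proof}

\section{The Izumi categories}

Section 3 and Proposition \ref{free} hold for every odd $n$ and every algebraically closed field. Thus any categorification of the Izumi fusion rules for $\Z/n$, twisted or not, is determined by its quasi-periodic matrix $A$ and the scalars $a,\zeta,\nu$. It reduces modulo every prime at which this matrix is integral.

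Untwisted complex examples exist for all odd $n$, by the work of Huang \cite{H} and of Gannon, Schopieray and Yadav \cite{GSY}. The classification in Section 4 is special to $n=3$, where \eqref{E1}--\eqref{E5} leave only five unknown entries of $A$ and the surviving solutions are all known to be realized. For $n\geq5$ we have not solved these equations, and we have not shown that their solutions come from categories.

\end{document}
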